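\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{float}
\usepackage{tabularx}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\Gram}{\operatorname{Gram}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\bM}{\mathbf M}
\newcommand{\cur}[1]{\llbracket #1\rrbracket_2}
\newcommand{\res}{\mathbin{\llcorner}}

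\title{\textbf{Real Determinantal Varieties of Deficit Three:\\ Area Minimization by Slicing Along Rows}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Cui, Jiao and Zhu \cite{CJZ26} that the cone of real $(r+1)\times(r+2)$ matrices of rank at most $r$ is area-minimizing modulo $2$ for every $r\ge1$. When all rows but one are fixed, the cone becomes a linear subspace. The coarea factors of these $r+1$ slicings add up to at most $1$ on every plane of codimension two, and to exactly $1$ on the tangent planes of the cone. The theorem thus reduces to the fact that a flat disc minimizes area.
\end{abstract}

\noindent\textbf{Keywords.} Area-minimizing cones; determinantal varieties; currents modulo $2$; slicing.

\noindent\textbf{2020 Mathematics Subject Classification.} 49Q05, 49Q15, 53A10, 14M12.

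\tableofcontents

\section{Introduction}

It is usually hard to decide whether a singular minimal cone minimizes area, especially modulo $2$, where calibrations \cite{HL82} do not apply directly. The available methods include Lawlor's curvature criterion and directed slicing \cite{Law91,Law98}, Morgan's estimates for sums of projections \cite{Mor84,Mor87}, and Liu's moderation criterion \cite{Liu26}. Matrices of bounded rank have long served as a test case.

\begin{definition}[Real determinantal cones]
Let $1\le r<p\le q$, and give the space $M_{p,q}(\R)$ of $p\times q$ matrices the inner product $\langle A,B\rangle=\operatorname{tr}(A^TB)$. We write
\[
C(p,q,r):=\{X\in M_{p,q}(\R):\rank X\le r\},
\]
and call $\delta:=p+q-2r$ the \emph{deficit} of this cone.
\end{definition}

Kerckhove and Lawlor \cite{KL99} showed that $C(p,q,r)$ is not minimizing when $\delta=2$, and that it is minimizing when $\delta\ge4$ (modulo $2$ if $p+q$ is odd). The case $\delta=3$ consists of the cones $C(r+1,r+2,r)$. It was settled only recently by Cui, Jiao and Zhu \cite[Theorem 3.8]{CJZ26}, who proved that these cones are minimizing modulo $2$. For $r=1$ their theorem answers a question of Pedersen and one case of a problem of Tang and Zhang \cite{TZ20} on isoparametric focal cones; see \cite[Section 1]{CJZ26}.

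The proof in \cite{CJZ26}, which is the only one we know of, applies Liu's criterion. It determines the distribution of the tangent planes of the cone, maximizes an averaged projection functional, and rules out cancellation in the projections onto tangent planes. Since the cone is defined by the linear dependence of $r+1$ vectors, one may hope for less machinery.

\begin{question}\label{q:direct}
Can the minimizing property of $C(r+1,r+2,r)$ be read directly from the linear dependence of the rows?
\end{question}

We show that it can. Table \ref{tab:comparison} compares the two arguments.

\begin{table}[H]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{
  >{\raggedright\arraybackslash}p{0.19\textwidth}
  >{\raggedright\arraybackslash}X
  >{\raggedright\arraybackslash}X}
\toprule
Step & Proof in \cite{CJZ26} & Proof given here\\
\midrule
Maps used & Projections onto all tangent planes & The $r+1$ maps that delete a row\\
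Averaging & Gauss map and invariant measures on $\mathbb{RP}^{r}\times\operatorname{Gr}_2(\R^{r+2})$ & A sum of $r+1$ terms\\
Input from the cone & Normal planes; no cancellation, by Schur complements and the area formula & Normal planes; the slices are flat discs\\
Comparison & Moderation criterion and a filling of the difference cycle & The coarea formula\\
\bottomrule
\end{tabularx}
\caption{The two proofs for $C(r+1,r+2,r)$.}
\label{tab:comparison}
\end{table}

\paragraph{Main results.}
Theorem \ref{thm:main} below is the theorem of Cui, Jiao and Zhu in full: for every $r\ge1$, each truncation of $C(r+1,r+2,r)$ has least mass among all mod $2$ currents with its boundary, and so the cone is area-minimizing modulo $2$. The proof uses only standard facts about mod $2$ currents. It also shows that the density at the vertex is $r+1$. The other results of \cite{CJZ26}, on instability for $\delta=2$ and on a triple Segre cone, are independent of this theorem and are not treated here.

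Several ingredients come from earlier work. Comparing areas slice by slice is the principle of Lawlor's directed slicing \cite{Law98}, which was applied to determinantal cones in \cite{KL99}. Guaraco and Parise \cite{GP26} recently used a single slicing with minimizing slices to treat White's cone over the M\"obius band. Adding the Jacobians of several projections is an idea we take from Morgan \cite{Mor84,Mor87}. Finally, our inequality \eqref{eq:CS} is a discrete form of the spherical estimate in the proof of \cite[Proposition 3.5]{CJZ26}. What we add is the observation that its terms are the coarea factors of the row deletions, whose slices are flat.

\paragraph{Organization.}
Section \ref{sec:slicing} recalls slicing modulo $2$ and deduces a comparison principle. Section \ref{sec:cone} checks its two hypotheses for $C(r+1,r+2,r)$ and proves the theorem.

\section{A slicing criterion}\label{sec:slicing}

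We work in a Euclidean space $V$ with the mod $2$ currents of \cite[4.2.26]{Fed69}. These have compact support unless they are called local. A rectifiable $d$-current modulo $2$ has the form $S=\cur{M}$ for a $d$-rectifiable set $M$ of finite measure. Its mass measure is $\|S\|=\cH^d\res M$, and its mass is $\bM(S)=\cH^d(M)$.

\begin{definition}[Coarea factor]
Let $\pi:V\to U$ be the orthogonal projection onto a subspace of dimension $n<d$. For a $d$-plane $W\subset V$, put $L=\pi|_W:W\to U$ and
\[
J\pi(W):=\sqrt{\det(LL^*)}.
\]
\end{definition}

We need the following standard facts; see \cite[3.2.22, 4.2.26 and Section 4.3]{Fed69}, and also \cite{Whi99b} for slicing with general coefficients.

\begin{itemize}
\item \emph{Slicing.} Let $S=\cur{M}$ be a rectifiable $d$-current. For almost every $y\in U$, the slice $\langle S,\pi,y\rangle$ is the rectifiable $(d-n)$-current $\cur{M\cap\pi^{-1}(y)}$, and
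\begin{equation}\label{eq:boundary}
\partial\langle S,\pi,y\rangle=\langle\partial S,\pi,y\rangle.
\end{equation}
\item \emph{Coarea formula.} For the same $S$,
\begin{equation}\label{eq:coarea}
\int_U\bM\bigl(\langle S,\pi,y\rangle\bigr)\,dy=\int J\pi\bigl(\Tan(S,x)\bigr)\,d\|S\|(x).
\end{equation}
\item \emph{Constancy.} For $k\ge1$, a $k$-dimensional cycle with compact support in an affine $k$-plane is zero.
\end{itemize}

\begin{proposition}[Slicing criterion]\label{prop:criterion}
Let $T$ be a rectifiable $d$-current modulo $2$ in $V$, and let $\pi_i:V\to U_i$, $1\le i\le p$, be orthogonal projections onto subspaces of dimension $n<d$. Assume that:
\begin{enumerate}
\item[\textup{(a)}] $\sum_iJ\pi_i(W)\le1$ for every $d$-plane $W$, with equality for $W=\Tan(T,x)$ at $\|T\|$-almost every $x$;
\item[\textup{(b)}] for each $i$ and almost every $y\in U_i$, the slice $\langle T,\pi_i,y\rangle$ is zero or a flat $(d-n)$-disc.
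\end{enumerate}
Then $\bM(T)\le\bM(S)$ for every rectifiable $d$-current $S$ modulo $2$ with $\partial S=\partial T$.
\end{proposition}

\begin{proof}
Write $S_{i,y}$ and $T_{i,y}$ for the slices by $\pi_i$. By \eqref{eq:boundary}, $\partial S_{i,y}=\partial T_{i,y}$ for almost every $y$. We claim that
\begin{equation}\label{eq:slices}
\bM(T_{i,y})\le\bM(S_{i,y})\qquad\text{for almost every }y.
\end{equation}
This is trivial if $T_{i,y}=0$. Otherwise let $\Pi$ be the orthogonal projection onto the affine plane of the disc $T_{i,y}$. Then $\Pi_\#S_{i,y}-T_{i,y}=\Pi_\#(S_{i,y}-T_{i,y})$ is a cycle in that plane, so it vanishes by constancy. Since $\Pi$ is $1$-Lipschitz, \eqref{eq:slices} follows.

Now (a), \eqref{eq:coarea} and \eqref{eq:slices} give
\begin{align*}
\bM(T)&=\int\sum_iJ\pi_i\bigl(\Tan(T,x)\bigr)\,d\|T\|=\sum_i\int_{U_i}\bM(T_{i,y})\,dy\\
&\le\sum_i\int_{U_i}\bM(S_{i,y})\,dy=\int\sum_iJ\pi_i\bigl(\Tan(S,x)\bigr)\,d\|S\|\le\bM(S).\qedhere
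\end{align*}
\end{proof}

\section{The real determinantal cone \texorpdfstring{$C(r+1,r+2,r)$}{C(r+1,r+2,r)}}\label{sec:cone}

Fix $r\ge1$ and put
\[
p=r+1,\qquad q=r+2,\qquad V=M_{p,q}(\R),\qquad d=pq-2=r(r+3).
\]
Let $\cC_r=C(p,q,r)$, and let $\cR_r$ be the set of matrices of rank exactly $r$. The matrices of rank $s$ form one orbit of $GL_p(\R)\times GL_q(\R)$, which is a submanifold of dimension $s(p+q-s)$. Hence $\cR_r$ has dimension $d$, while $\cC_r\setminus\cR_r$ has dimension $d-4$. Being algebraic, $\cC_r$ has locally finite $\cH^d$-measure. With $\B_R$ the open ball of radius $R$ about the origin, we set
\[
C_r^\infty:=\cur{\cC_r},\qquad T_{r,R}:=C_r^\infty\res\B_R=\cur{\cR_r\cap\B_R}.
\]
A flat $(d-1)$-chain with $\cH^{d-1}$-null support vanishes \cite[Theorem 3.1]{Whi99a}. The lower strata therefore carry no boundary, so $\partial C_r^\infty=0$ and $\partial T_{r,R}=\cur{\cR_r\cap\partial\B_R}$.

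\subsection{The row deletions}

For $1\le i\le p$, let $U_i\subset V$ be the space of matrices whose $i$th row is zero. The orthogonal projection $\pi_i:V\to U_i$ deletes that row. Here $n=\dim U_i=rq=d-r$, so the slices have dimension $r$.

\begin{lemma}\label{lem:factor}
Let $W\subset V$ be a $d$-plane and let $A,B$ be an orthonormal basis of $W^\perp$. If $a_i,b_i\in\R^q$ are the $i$th rows of $A$ and $B$, then
\[
J\pi_i(W)=|a_i\wedge b_i|.
\]
\end{lemma}

\begin{proof}
Let $L=\pi_i|_W$, and define $G:\R^2\to U_i$ by $G(s,t)=s\,\pi_iA+t\,\pi_iB$. The adjoint $L^*$ is the orthogonal projection onto $W$, restricted to $U_i$. So for $Y\in U_i$,
\[
LL^*Y=\pi_i\bigl(Y-\langle Y,A\rangle A-\langle Y,B\rangle B\bigr)=Y-GG^*Y.
\]
Therefore $\det(LL^*)=\det(I-GG^*)=\det(I_2-G^*G)$. In terms of Gram matrices,
\[
I_2-G^*G=\Gram(A,B)-\Gram(\pi_iA,\pi_iB)=\Gram(a_i,b_i),
\]
and the last matrix has determinant $|a_i\wedge b_i|^2$.
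\end{proof}

\subsection{Verification of the slicing conditions}

\begin{proposition}\label{prop:a}
Every $d$-plane $W\subset V$ satisfies $\sum_{i=1}^pJ\pi_i(W)\le1$. Equality holds if $W=T_X\cR_r$ for some $X\in\cR_r$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:factor} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\sum_iJ\pi_i(W)=\sum_i|a_i\wedge b_i|\le\sum_i|a_i|\,|b_i|\le|A|\,|B|=1.
\end{equation}
Now let $X\in\cR_r$. Choose a unit vector $v\in\R^p$ with $v^TX=0$ and an orthonormal basis $k,l$ of $\ker X$. Since $\cR_r$ is the orbit of $X$, its tangent vectors at $X$ have the form $PX+XQ$ with $P,Q$ square matrices. We have
\[
\langle PX+XQ,\,vk^T\rangle=v^T(PX+XQ)k=0,
\]
and likewise for $l$. Thus $A=vk^T$ and $B=vl^T$ form an orthonormal basis of the normal plane. Their rows are $a_i=v_ik$ and $b_i=v_il$. Hence $J\pi_i(T_X\cR_r)=v_i^2$, and these numbers add up to $1$.
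\end{proof}

\begin{proposition}\label{prop:b}
For each $i$ and almost every $Y\in U_i$, the set $\cR_r\cap\B_R\cap\pi_i^{-1}(Y)$ is a flat $r$-disc of radius $\sqrt{R^2-|Y|^2}$ if $|Y|<R$, and is empty otherwise.
\end{proposition}

\begin{proof}
For almost every $Y\in U_i$, the $r$ rows other than the $i$th are linearly independent, so they span an $r$-plane $E\subset\R^q$. A matrix $X\in\pi_i^{-1}(Y)$ is determined by its $i$th row $x$, and $X\mapsto x$ is an isometry of this fibre onto $\R^q$. The matrix $X$ has rank $r$ exactly when $x\in E$, and it lies in $\B_R$ exactly when $|x|^2<R^2-|Y|^2$.
\end{proof}

\subsection{\texorpdfstring{Mod-$2$ minimization of $C(r+1,r+2,r)$}{Mod-2 minimization of C(r+1,r+2,r)}}

\begin{theorem}[Cui--Jiao--Zhu]\label{thm:main}
Let $r\ge1$ and $R>0$. Every finite-mass $S\in\mathbf I_d(V;\Z_2)$ with $\partial S=\partial T_{r,R}$ satisfies
\[
\bM(T_{r,R})\le\bM(S).
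\]
Hence $C(r+1,r+2,r)$ is area-minimizing modulo $2$.
\end{theorem}

\begin{proof}
Propositions \ref{prop:a} and \ref{prop:b} are hypotheses (a) and (b) of Proposition \ref{prop:criterion} for $T=T_{r,R}$. This proves the inequality. (If competitors of unbounded support are admitted, first push $S$ forward by the nearest-point projection onto $\overline{\B}_R$, which fixes $\partial S$ and does not increase mass.)

For the last assertion, let $S$ be a local integral cycle modulo $2$ such that $Z=S-C_r^\infty$ has compact support, and take any $R$ with $\spt Z\subset\B_R$. Then $S\res\B_R=T_{r,R}+Z$ has the same boundary as $T_{r,R}$. Therefore $\bM(C_r^\infty\res\B_R)\le\bM(S\res\B_R)$.
\end{proof}

\begin{remark}
The slicing also computes the mass. Let $\omega_k$ be the volume of the unit $k$-ball. By \eqref{eq:coarea}, Propositions \ref{prop:a} and \ref{prop:b}, and Fubini's theorem in $\R^{rq}\times\R^r=\R^d$,
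\[
\bM(T_{r,1})=\sum_{i=1}^{p}\int_{U_i\cap\B_1}\omega_r\,(1-|Y|^2)^{r/2}\,dY=(r+1)\,\omega_d.
\]
So the cone has density $r+1$ at its vertex.
\end{remark}

\end{document}
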